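\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\D}{\Delta}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1:} {\it #2}\smallskip}

\begin{document}
\title{An elementary proof of Agol's theorem on immersed pants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Agol's theorem: a totally geodesic thrice-punctured sphere in an orientable hyperbolic 3-manifold can fail to be embedded only by having one clasp, and then the manifold is the Whitehead link complement or a Dehn filling of one of its cusps.
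\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a pair of pants, mapped $\pi_1$-injectively into an orientable hyperbolic 3-manifold with its boundary in the cusps. An argument of Adams \cite{Adams85} makes $S$ totally geodesic, but it need not be embedded. The Whitehead link complement contains a pants with one clasp, which survives when the other cusp is filled. Agol showed that there are no further examples \cite[Theorem 4.1]{Agol}. His theorem is quoted in \cite{Yoshida} and applied in \cite{FS}, and we know of no other proof of it.

Agol's proof uses convex cores \cite{EM}, Gabai's theorem on the Thurston norm \cite{Gabai}, the computer-assisted cusp area and volume bounds of Cao and Meyerhoff \cite{CM}, waist sizes \cite{Adams02}, volumes of representations \cite{FK}, and the deformation theory of the Whitehead link \cite{NR}. The proof given here needs none of these. If the boundary curves of $S$ are disjoint, we pass to a suitable cover, two-color the complement of $S$, and apply the Gauss--Bonnet formula. If they cross, plane geometry shows that two seams of $S$ join tangent horoballs. No other sheet of $S$ can then cross these seams, and the double curves can be read off.

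Several ingredients are borrowed, though all are proved below. From \cite{Agol} we take the idea of comparing areas of convex complementary regions, the parity and length constraints on the boundary curves, the count of four horoballs in Claim 3, the fixed point in Claim 5, and the topological picture of Section \ref{whitehead}. The choice of cover is a form of the tower of Papakyriakopoulos \cite{Papa}, which is combined with area arguments in \cite{FHS}. The horoball methods of Section \ref{cusps} come from \cite{Adams87} and \cite{CM}. What is new is the proof of Claim 1, the rest of Claim 3, and Claim 4.

\medskip
{\bf Notation:} $N=\HH^3/\G$ is a complete orientable hyperbolic 3-manifold, possibly of infinite volume, so $\G<\PSL_2(\CC)$ is discrete and torsion-free. Deleting disjoint open horoball neighborhoods of the cusps of $N$ leaves a manifold $M$ bounded by Euclidean tori and annuli. We write $\partial S=c_1\cup c_2\cup c_3$.

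\section{Totally geodesic pants}

Let $f:(S,\partial S)\to(M,\partial M)$ be $\pi_1$-injective, and put $\La=f_*\pi_1S<\G$. We first straighten $f$, following \cite{Adams85}. The generators of $\La$ given by $c_1$ and $c_2$ are parabolic and do not commute, so we may conjugate them to
$$\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad \begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad t\neq0 .$$
Their product is parabolic with trace $2+2t$, so $t=-2$. Thus $\La$ is the level two congruence subgroup of $\PSL_2(\ZZ)$. It preserves the plane $P\subset\HH^3$ over $\RR$, and $\Sigma=P/\La$ is the double of an ideal triangle. In particular $\Sigma$ has area $2\pi$ and contains no simple closed geodesic. The edges of the triangle are the {\it seams} $a_{12},a_{13},a_{23}$, where $a_{ij}$ joins the $i$th and $j$th cusps.

The natural map $\Sigma\to N$ runs each end straight out a cusp. Shrink the cusp neighborhoods until their preimage consists of just the three ends, and identify the rest of $\Sigma$ with $S$. The straight-line homotopy in $\HH^3$, pushed out of the horoballs, deforms $f$ to this map through maps of pairs. From now on $f$ denotes this map, on $S$ or on $\Sigma$.

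We call the $\G$-translates of $P$ {\it sheets}. They form a locally finite family, because $f$ is proper. Let $D$ be the set of $g\in\G$ for which $gP$ crosses $P$, and let
$$Z=\{(x,y)\in S\times S : x\neq y,\ f(x)=f(y)\}.$$

\begin{proposition}\label{basic}
\begin{enumerate}
\item The sheets have a $\G$-invariant coorientation.
\item The curves $f(c_i)$ are distinct simple closed geodesics in $\partial M$.
\item $Z$ is a compact $1$-manifold, and $D$ is a finite union of double cosets $\La g\La$.
\item If $\D_{ij}=|f(c_i)\cap f(c_j)|$, then $\D_{12}+\D_{13}+\D_{23}$ is even.
\end{enumerate}
\end{proposition}

\begin{proof}
The stabilizer of $P$ in $\G$ acts freely on $P$, and the quotient surface is covered by $\Sigma$. As $\chi(\Sigma)=-1$, the stabilizer is $\La$. This gives (1), and shows that distinct points with the same image under $f$ lie on distinct sheets. So $f$ is a self-transverse immersion, which gives (2) and makes $Z$ a compact 1-manifold. The components of $Z$ correspond to the double cosets $\La g\La\subset D$, the component of $g$ being covered by the line $P\cap gP$ with any cusp ends removed. Finally, the involution $(x,y)\mapsto(y,x)$ acts freely on $Z$, and the quotient 1-manifold has $\D_{12}+\D_{13}+\D_{23}$ boundary points.
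\end{proof}

\section{Whitehead link fillings}\label{whitehead}

We say that $f$ has a {\it single clasp} if, after relabelling, it identifies $a_{13}$ with $a_{23}$, has no other double points, and $\D_{13}=\D_{23}=1$. The following observation is from \cite[Section 3]{Agol}.

\begin{proposition}\label{clasp}
If $f$ has a single clasp, then $M$ is the Whitehead link exterior or is obtained from it by Dehn filling one boundary component.
\end{proposition}

\begin{proof}
The three boundary curves lie on one torus $T$. Fill $T$ along the slope of $f(c_1)$, and let $K$ be the core of the new solid torus. Cap off $f(c_1)$ and $f(c_2)$ with meridian disks, and join the longitude $f(c_3)$ to $K$ by an annulus. This gives an immersed disk bounded by $K$ with one clasp arc. Its regular neighborhood $V$ is a ball around the clasp together with a 1-handle around the remaining band. So $V$ is a solid torus and $K\subset V$ is the Whitehead pattern. (Twisting the band changes $(V,K)$ only by a homeomorphism, which may reverse orientation.) Hence a regular neighborhood $W$ of $T\cup f(S)$ in $M$ is the Whitehead link exterior. Write $\partial W=T\cup T'$, and let $E$ be the closure of $M-W$.

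We use two standard facts: $M$ is irreducible, and an incompressible torus in $M$ is boundary parallel. The torus $T'$ is incompressible in $W$. If it is also incompressible in $E$, then it is boundary parallel in $M$. As $W$ is not a product, $E\cong T'\times[0,1]$. Otherwise, compressing $T'$ in $E$ gives a sphere. This bounds a ball, which cannot contain $T$, so $E$ is a solid torus.
\end{proof}

\section{Maximal cusps}\label{cusps}

Let $T$ be a torus component of $\partial M$. Put the corresponding parabolic fixed point at $\infty$. Its stabilizer is a lattice $L$ of translations, and we identify $T$ with $\CC/L$. Expand a horoball $H_\infty$ about $\infty$ until it first touches one of its $\G$-translates, and scale so that $\partial H_\infty$ has height 1. Let $A=\area(\CC/L)$.

We call the closed horoballs in $\G H_\infty$ {\it balls}. A ball other than $H_\infty$ has a {\it center}, its point of tangency with $\CC$, and a {\it size} $r\leq1$, the square root of its Euclidean diameter. It is {\it full} if $r=1$, that is, if it touches $H_\infty$. Distinct balls with centers $z,w$ and sizes $r,\rho$ satisfy
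\begin{equation}\label{apart}
|z-w|\geq r\rho,\quad\text{with equality exactly when they are tangent.}
\end{equation}
If $g\in\G$ takes the first of these to $H_\infty$, and $z'=g(\infty)$, then
\begin{equation}\label{kappa}
g(u)=z'+\frac{\kappa}{u-z},\qquad g^{-1}(u)=z+\frac{\kappa}{u-z'},\qquad |\kappa|=r^2 .
\end{equation}
The ball at $z'$ has size $r$, and $g$ takes the ball at $w$ to one of size $r\rho/|z-w|$.

A {\it class} is an $L$-orbit of balls other than $H_\infty$, regarded as a point of $T$. The classes of $z$ and $z'$ are {\it partners}: they are the two ends of one geodesic of $N$. Partners are distinct, since an element exchanging $z$ and $\infty$ would have order two \cite{Adams87}. So there are at least two full classes.

\begin{proposition}\label{disks}
If, besides two full classes, there are $k$ classes of size $r$, then $A\geq 2\pi kr^2/(k+2)$.
\end{proposition}

\begin{proof}
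Draw disks of radius $\frac12$ about the two full classes. They are embedded in $T$ with disjoint interiors, so $A\geq\pi/2$, which suffices if $r\leq\frac12$. Otherwise add disks of radius $r-\frac12$ about the other $k$ classes. There is still no overlap, by \eqref{apart} and $r^2\geq2r-1$. By Cauchy--Schwarz,
$$r^2\leq\left(\tfrac12+\tfrac1k\right)\left(2\left(\tfrac12\right)^2+k\left(r-\tfrac12\right)^2\right)\leq\left(\tfrac12+\tfrac1k\right)\frac A\pi. \qedhere$$
\end{proof}

\begin{proposition}\label{two}
$A>2$.
\end{proposition}

\begin{proof}
Three full classes give $A\geq3\pi/4>2$, so assume there are exactly two. Let $d\geq1$ be the least distance between the centers of two full balls. Then $A\geq\pi d^2/2$. If $d>1$, moving one of a closest pair to $H_\infty$ turns the other into a ball of size $1/d$. Its class and the partner class give $A\geq\pi/d^2$ by Proposition \ref{disks}. Multiplying, $A^2\geq\pi^2/2>4$.

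It remains to exclude $d=1$; this step is due to \cite{CM}, see also \cite[Lemma 3.2]{GMM}. If $d=1$, there are three mutually tangent balls $B_j$, $j\in\ZZ/3$. Choose $g_j\in\G$ with $g_jB_j=H_\infty$, and let $p_j,q_j$ be the centers of $g_jB_{j+1},g_jB_{j-1}$. Since the only two full classes are partners, all elements taking a full ball to $H_\infty$ have the same $\kappa$ in \eqref{kappa}. Now $g_{j+1}g_j^{-1}$ sends $p_j,\infty,q_j$ to $\infty,q_{j+1},p_{j+1}$, so
$$(p_j-q_j)(p_{j+1}-q_{j+1})=-\kappa\qquad\text{for all } j.$$
Hence the three differences $p_j-q_j$ are equal. Two of the three points $p_j$ lie in the same class, so after changing one $g_j$ by a translation we have $p_j=p_k$, and thus $q_j=q_k$, for some $j\neq k$. Then $g_k^{-1}g_j$ permutes the three balls cyclically and has order three, a contradiction.
\end{proof}

\section{Immersed pants}

We now prove Agol's theorem. The statement spells out the standing assumptions of \cite{Agol}, that $f$ is $\pi_1$-injective and takes $\partial S$ into the cusps.

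\begin{theorem}
Let $M$ be a complete orientable hyperbolic 3-manifold with its cusp neighborhoods removed, and let $f:(S,\partial S)\to(M,\partial M)$ be a $\pi_1$-injective map of a pants. Then $f$ is homotopic, as a map of pairs, to an embedding or to an immersion with a single clasp. In the second case $M$ is the Whitehead link exterior or a Dehn filling of one of its boundary components.
\end{theorem}

\begin{proof}
Take $f$ to be totally geodesic.

\claim{1}{If the curves $f(c_i)$ are pairwise disjoint, then $f$ is an embedding.}

Suppose not, so that $D\neq\emptyset$. Choose $g\in D$ so that $D\cap\langle\La,g\rangle$ consists of as few double cosets as possible. The lift of $f$ to $\HH^3/\langle\La,g\rangle$ is again a counterexample, so we may assume that $\G=\langle\La,g\rangle$. By minimality, $\langle\La,g'\rangle$ contains $D$ for every $g'\in D$, and so equals $\G$.

Since $Z$ has no boundary, the line $\ell=P\cap gP$ covers a closed geodesic of $\Sigma$. This geodesic is not simple, so $\ell$ crosses $\lambda\ell$ for some $\lambda\in\La$, at a point $x$. The three sheets $P$, $gP$, $\lambda gP$ cross pairwise and have only $x$ in common. In particular $g^{-1}\lambda g\in D$, so $\G=\langle\La,g^{-1}\lambda g\rangle$. Therefore every homomorphism $\G\to\ZZ/2$ that kills $\La$ is trivial.

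The sheets cut $\HH^3$ into convex polyhedra. Color these black and white so that the color changes across each sheet. Each element of $\G$ preserves or exchanges the colors, and this defines a homomorphism $\G\to\ZZ/2$. The sheets entering a small horoball at the fixed point of $c_i$ are pairwise disjoint, by hypothesis, so they cut it into slabs invariant under $c_i$. Thus the homomorphism kills $\La$, and $\G$ preserves the coloring.

Let $F$ be the quotient by $\G$ of the disjoint union of the boundaries of the black polyhedra. It is an orientable surface. Every face has exactly one black side, so $F$ has area $2\pi$ and has three cusps, one for each cusp of $\Sigma$. It is hyperbolic except at the finitely many vertices $v$, where the cone angles $\theta_v$ are less than $2\pi$ by convexity.

Some component $F_0$ of $F$ has an odd number of cusps, so $\chi(F_0)$ is odd. It is not a plane, because a loop around a cusp is essential in $N$. Hence $\chi(F_0)\leq-1$, and Gauss--Bonnet gives
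$$2\pi\geq\area(F_0)=-2\pi\chi(F_0)+\sum_{v\in F_0}(2\pi-\theta_v)\geq2\pi .$$
So $F=F_0$, and $F$ has no vertices. But $x$ is a vertex of every polyhedron that contains it, and some of these are black. This proves the claim.

\medskip
We may now assume that two of the boundary curves cross. They lie on a torus $T$, for which we use the notation of Section \ref{cusps}. If $f(c_i)$ lies on $T=\CC/L$, let $l_i$ be its length. Its lifts to $\CC$ are lines bounding vertical sheets, and we need to know some of the balls centered on them.

In $P$, the horocycles that have length 2 in $\Sigma$ are the line at height 1 and the Ford circles, which have diameter 1 at the integers and $\frac14$ at the half-integers. Put the $i$th cusp at $\infty$. The half-integers belong to the same cusp, and the seams leaving $\infty$ end at the integers. If $f(c_j)$ also lies on $T$, the balls at the $j$th cusp cut out horocycles of length $l_j$, so the Ford diameters there are multiplied by $l_j/2$. Rescaling by $l_i/2$ brings $\partial H_\infty$ to height 1, and we obtain:

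\begin{quote}
$(*)$ Along a line over $f(c_i)$, the ends of the two seams at $c_i$ alternate, at spacing $l_i/2$. Halfway between consecutive ends is a ball of size $l_i/4$. If $f(c_j)\subset T$, the end of $a_{ij}$ is the center of a ball of size $\sqrt{l_il_j}/2$.
\end{quote}

\claim{2}{After relabelling, $\D_{12}=0$ and $\D_{13}=\D_{23}=1$.}

If $f(c_i)$ and $f(c_j)$ cross, then $\D_{ij}A\leq l_il_j\leq4$, by $(*)$ and because sizes are at most 1. Proposition \ref{two} gives $\D_{ij}\leq1$. The sum of the three numbers $\D_{ij}$ is positive and even, and the claim follows.

\medskip
Thus all three curves lie on $T$, the first two are parallel, and the translations along $f(c_1)$ and $f(c_3)$ generate $L$. Put $a=l_3$ and $b=l_1=l_2$, so that $A\leq ab\leq4$.

\claim{3}{$ab=4$.}

Suppose that $r=\sqrt{ab}/2<1$. For $j=1,2$, let $x_j$ and $y_j$ be the ends of $a_{j3}$ on $f(c_j)$ and $f(c_3)$. They are partner classes of size $r$. If all four were distinct, Proposition \ref{disks} would give $A\geq\frac{4\pi}3r^2>ab$. So two of them coincide. We have $x_j\neq y_j$. Also $x_1\neq x_2$, since $f(c_1)$ and $f(c_2)$ are disjoint, and hence $y_1\neq y_2$. Therefore $x_1=y_2$ or $x_2=y_1$, and taking partners shows that both hold.

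These are then the two crossing points of the boundary curves. By $(*)$, the lines over $f(\partial S)$ cut $\CC$ into congruent parallelograms with sides $a/2$ and $b$. There is a ball of size $r$ at each corner, and at the midpoint of each side there is a ball whose size is half the length of that side.

Let $z$ be the center of a full ball, and take a closed parallelogram containing it. The point $z$ is not a corner, as $r<1$. Nor is it the midpoint of a side. That side would have length 2 and the opposite midpoint would also carry a full ball, so the other side would have length at least 1, giving $ab\geq4$. By \eqref{apart}, $z$ therefore lies outside the four open disks that have the sides as diameters. So $z$ is an interior point, and each side subtends an angle of at most $\pi/2$ at $z$. The four angles add up to $2\pi$, so all are right angles. Hence the parallelogram is a rhombus with center $z$ and side $s=b=a/2$. Its half-diagonals $p,q$ satisfy $p^2+q^2=s^2=2r^2$, while $p,q\geq r$ by \eqref{apart}. We conclude that the parallelograms are squares, and that every full ball is centered in a square and is tangent to the balls at its corners.

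We show that this pattern violates Proposition \ref{basic}(1). Make the lines over $f(c_3)$ horizontal. Then $L=\langle2s,is\rangle$ has index two in $L'=s\ZZ[i]$, and the centers of the squares form a coset of $L'$. Take $g$ and $z'$ as in \eqref{kappa}, so $|\kappa|=1$. The points $z$ and $z'$ are centers of squares in different classes, so $L'=L\cup(L+z-z')$. The ball at the corner $z+s(1+i)/2$ touches the ball at $z$, so its image under $g$ is full. That image has center $z'+(1-i)\kappa/s$, whence $(1-i)\kappa/s\in L'$. Multiplying by $i-1$ gives
\begin{equation}\label{shift}
2i\kappa/s\in L\cup(L+z-z').
\end{equation}

The sheets over the horizontal lines are $L$-translates of one another, so we may suppose that all are cooriented toward increasing imaginary part. The one over $\operatorname{Im}(u-z)=s/2$ is cooriented away from $z$, and the one over $\operatorname{Im}(u-z)=-s/2$ toward $z$. Their images under $g$ are hemispheres of radius $1/s$. The first is centered at $z'-i\kappa/s$ and cooriented inward, and the second is centered at $z'+i\kappa/s$ and cooriented outward. The same reasoning for $g^{-1}$, which has the same $\kappa$, gives an inward hemisphere of radius $1/s$ centered at $z-i\kappa/s$. By \eqref{shift}, the outward hemisphere is an $L$-translate of one of the two inward ones. This contradiction proves the claim.

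\medskip
By $(*)$ and Claim 3, every lift of $a_{13}$ or $a_{23}$ joins two tangent balls, and so is contained in their union. Cutting $\Sigma$ along these two seams leaves an ideal quadrilateral $Q$, and each sheet is tiled by lifts of $Q$. One diagonal of $Q$ is $a_{12}$. The other, $a_{33}$, joins the third cusp to itself.

\claim{4}{A sheet that meets a lift of $a_{13}$ or $a_{23}$ contains it.}

Consider a sheet that is a hemisphere of Euclidean radius $R$. The tile containing its highest point projects vertically to a quadrilateral inscribed in a circle of radius $R$ and containing the center of that circle. One of its sides subtends a central angle between $\pi/2$ and $\pi$, and so has length at least $\sqrt2R$. The ends of this side are centers of tangent balls, so $\sqrt2R\leq1$ by \eqref{apart}. Thus $R<1$, and only vertical sheets meet $H_\infty$.

Now suppose a sheet meets a lift $e$ of one of the two seams. It meets one of the two balls covering $e$, which we may move to $H_\infty$. Then the sheet and $e$ are both vertical, and the claim follows.

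\claim{5}{$f$ has a single clasp.}

By Claim 4, a line in which two sheets cross cannot pass through a side of a tile transversely. So it is a side or a diagonal of a tile, and $Z$ has no closed components. By Claim 2, $Z$ then consists of two arcs, exchanged by $(x,y)\mapsto(y,x)$. In other words, all double points of $f$ come from identifying two of the geodesics $a_{13},a_{23},a_{12},a_{33}$. Together these two have one end on $c_1$, one on $c_2$, and two on $c_3$. So the pair is $\{a_{13},a_{23}\}$ or $\{a_{12},a_{33}\}$.

In the second case, some nontrivial $\gamma\in\G$ carries one diagonal of a tile to the other. The tile is isometric to the quadrilateral with vertices $-1,0,1,\infty$, so it is symmetric under reflection in either diagonal. These reflections permute the four balls at its vertices, as consecutive ones are tangent. Hence the point where the diagonals cross is, on each diagonal, the unique point equidistant from the balls at the two ends. So $\gamma$ fixes this point, which is impossible. Thus $f$ identifies $a_{13}$ with $a_{23}$ and has no other double points.

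\medskip
Proposition \ref{clasp} now identifies $M$, and the theorem is proved.
\end{proof}

\section{Conclusion}

The proof never needs to know that $N$ has finite volume; for a non-embedded pants this follows at the end. It also gives some extra information. By Claim 3, the clasp always passes through a point where the maximal cusp touches itself.

Agol asks in \cite[Section 5]{Agol} about an analogue of the theorem for non-orientable manifolds. Here orientability is used in the parity of $\chi(F_0)$, in the fact that partners are distinct, and in formula \eqref{kappa}, where $g$ and $g^{-1}$ share the constant $\kappa$. It would be interesting to see which further horoball patterns appear without it.

\end{document}
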